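# $|V_{ub}|$ and $|V_{cb}|$ Free of Tree-Level Power Corrections in Inclusive Bottom Hadron Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inclusive semileptonic decays of bottom hadrons are studied in the heavy quark expansion. We construct a weighted width which equals $G_F^2|V_{jb}|^2/\pi^3$ ($j=u,c$) to all orders in $1/m_b$ when the Wilson coefficients are taken at tree level. The quark masses, the hadronic matrix elements and the nonspectator effects all drop out, even with a cut on the lepton energy. The result is a timelike, finite-energy form of the Adler sum rule. The corrections of order $\alpha_s$, $\beta_0\alpha_s^2$ and $\alpha_s\mu_\pi^2/m_b^2$ are calculated, and they almost cancel in $|V_{ub}|/|V_{cb}|$. The remaining sensitivity of $|V_{cb}|$ to the quark masses is about a hundred times smaller than for the total width. The weighted width has yet to be measured.

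## I. INTRODUCTION

Inclusive determinations of $|V_{ub}|$ and $|V_{cb}|$ compare a measured width with an expansion in $\alpha_s$ and $1/m_b$. Wu and Yan [1] carried this expansion to order $1/m_b^2$, using a "dressed" quark mass. They found $|V_{cb}|=(3.89\pm0.20_{th}\pm0.05_{exp})\times10^{-2}$ and $|V_{ub}|=(3.48\pm0.11_{th}\pm0.62_{exp})\times10^{-3}$. Their formulae depend on the charm quark mass and on the kinetic and chromomagnetic matrix elements, and the higher powers of $1/m_b$ are discarded.

The expansion has since been taken much further. The $b\to c$ width [2] and the $b\to u$ structure functions [3] are known to order $\alpha_s^3$. The tree-level power corrections are known to order $1/m_b^5$, with nine new matrix elements at $1/m_b^4$ and eighteen at $1/m_b^5$ [4]. Reparametrization invariance reduces their number for some observables [5]. The latest global fit gives $|V_{cb}|=(42.32\pm0.30)\times10^{-3}$, although the fit quality for the full set of moments is poor [6]. In all these analyses the series in $1/m_b$ is truncated, and the masses and matrix elements have to be fitted or supplied.

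In this paper we remove both limitations at tree level. We define a weighted width $S$ at fixed lepton-pair mass $q^2$ and show that, for every unpolarized bottom hadron,

$$S(q^2)=\frac{G_F^2|V_{jb}|^2}{\pi^3}\,(1-\delta_j),\qquad j=u,c, \tag{1.1}$$

where **the term of order $\alpha_s^0/m_b^k$ in $\delta_j$ vanishes for every $k\ge 0$ and for any quark masses**. Here $\alpha_s$ counts corrections to the Wilson coefficients, while soft gluons are kept to all orders. We then calculate the leading terms of $\delta_j$.

The underlying idea is Adler's sum rule [7]. That sum rule refers to spacelike $q$, to the difference of two crossed channels and to an integral up to infinite energy, so it cannot be measured in a decay. Its relatives in heavy flavor physics are the following.

- Bjorken, Dunietz and Taron [8] derived current algebra sum rules for infinitely heavy quarks. Ball, Braun and Dosch [9] found the integral of $W_2$ at fixed $q^2$ in the heavy quark limit.
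- The sum rules at fixed three-momentum [10] have $1/m_Q^2$ corrections.
- Jin [11] proposed obtaining $|V_{ub}|$ from a weighted spectrum normalized by $b$-number conservation. This is the closest proposal in its aim. It holds at leading twist and has $1/m_b^2$ corrections.
- Exact light-cone sum rules were used for decays in two-dimensional QCD [12].

To our knowledge, the all-order relation (1.1) for a measurable decay distribution and its radiative corrections have not been given before.

In section II we define $S$, derive (1.1) and treat the radiative and nonspectator effects. Section III contains the numerical formulae for $|V_{ub}|$, $|V_{cb}|$ and their ratio, and a relation for lifetime ratios. Section IV gives our conclusions and the limitations of the method.

## II. $b\to u(c)$ TRANSITIONS TO ALL ORDERS IN $1/m_b$

The semileptonic interaction is

$${\cal L}_{\rm eff}=-\frac{4G_F}{\sqrt2}V_{jb}\,J^\alpha\,\bar\ell_L\gamma_\alpha\nu_L+{\rm h.c.},\qquad J^\alpha=\bar j\gamma^\alpha P_Lb, \tag{2.1}$$

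with $P_{L,R}=(1\mp\gamma_5)/2$. For a spin-averaged hadron $H_b$ of mass $M$ and velocity $v$, the hadronic tensor is

$$\begin{aligned}W^{\alpha\beta}&=\frac{(2\pi)^3}{2M}\sum_X\delta^4(Mv-q-p_X)\langle H_b|J^{\alpha\dagger}|X\rangle\langle X|J^\beta|H_b\rangle\\ &=-g^{\alpha\beta}W_1+v^\alpha v^\beta W_2-i\epsilon^{\alpha\beta\gamma\delta}v_\gamma q_\delta W_3+q^\alpha q^\beta W_4+(q^\alpha v^\beta+v^\alpha q^\beta)W_5 .\end{aligned} \tag{2.2}$$

The $W_i$ depend on $q^2$ and $\omega=v\cdot q$. They are given by $W_i=-{\rm Im}\,T_i/\pi$, where $T^{\alpha\beta}$ is the forward scattering amplitude.

### A. The Weighted Width

For a massless lepton of energy $E$ in the hadron rest frame one has [13]

$$\frac{d^3\Gamma}{dq^2d\omega\,dE}=\frac{G_F^2|V_{jb}|^2}{2\pi^3}\Big\{q^2W_1+\Big[2E(\omega-E)-\frac{q^2}{2}\Big]W_2+q^2(2E-\omega)W_3\Big\}, \tag{2.3}$$

with $E$ between $E_\pm=\frac12(\omega\pm\sqrt{\omega^2-q^2})$. The rate is quadratic in $E$, and only $W_2$ multiplies $E^2$. This coefficient has been singled out before in tests of lepton universality [14].

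It can be projected out on any interval of $E$. Given an experimental threshold $E_{\rm cut}$, let $E_1=\max(E_-,E_{\rm cut})$ and assign to each event the weight

$$w=\frac{30\,(1-3\eta^2)}{(E_+-E_1)^3},\qquad \eta=\frac{2E-E_+-E_1}{E_+-E_1}. \tag{2.4}$$

The integrals of $w$, $wE$ and $wE^2$ over $[E_1,E_+]$ are $0$, $0$ and $-2$. Hence, for any cut $\omega>\omega_c$ with $E_+(\omega_c)>E_{\rm cut}$,

$$S(q^2)\equiv\int_{\omega_c}d\omega\int_{E_1}^{E_+}dE\;w\,\frac{d^3\Gamma}{dq^2d\omega\,dE}=\frac{G_F^2|V_{jb}|^2}{\pi^3}\,I,\qquad I=2\int_{\omega_c}d\omega\,W_2 . \tag{2.5}$$

This relation is exact in QCD, and $E_{\rm cut}$ has disappeared from the right-hand side.

Let $\omega_0$ be the lepton-pair energy in free quark decay. We work in the region

$$\sqrt{q^2}<m_b-m_j,\qquad \sqrt{q^2}<\omega_c<\omega_0\equiv\frac{m_b^2+q^2-m_j^2}{2m_b}. \tag{2.6}$$

We also write $s=(m_bv-q)^2$, and denote its value at $\omega=\omega_c$ by $s_0$. As for any inclusive rate with a cut, we assume that the operator product expansion may be integrated term by term [15]. This requires $s_0-m_j^2\gg m_b\Lambda_{\rm QCD}$.

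### B. Cancellation of the Power Corrections

The tree-level expansion to all orders is generated by the propagator in the background gluon field [4]:

$$T^{\alpha\beta}=\langle\bar b_v\gamma^\alpha P_L\,G\,\gamma^\beta P_Lb_v\rangle,\qquad G=\big(m_b\not{v}-\not{q}+i\not{D}-m_j\big)^{-1}. \tag{2.7}$$

Here $b_v=e^{im_bv\cdot x}b$ is the full QCD field, $\langle\dots\rangle=\langle H_b|\dots|H_b\rangle/2M$, and $G$ is a power series in the noncommuting components of $iD$.

The matrix elements are tensors built from $v$, $g$ and $\epsilon$. At each order, $T_2$ is therefore a polynomial in $\omega$ and $q^2$ divided by a power of $\Delta=s-m_j^2=2m_b(\omega_0-\omega)$. In particular, it may be evaluated at complex $q$.

Fix $q$ with $\omega\ne\omega_0$ and $\omega^2\neq q^2$, and choose a vector $n$ with

$$n^2=0,\qquad n\cdot q=0,\qquad n\cdot v=1. \tag{2.8}$$

In the rest frame $n=(1,\vec n)$ with $\vec n^{\,2}=1$ and $\vec n\cdot\vec q=\omega$. For timelike $q$ the solution is complex. By the decomposition (2.2), $n_\alpha n_\beta T^{\alpha\beta}=T_2$.

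Now shift $q\to q+\chi n$, as is done for scattering amplitudes in [16]. The shift preserves $q^2$ and (2.8), and sends $\omega$ to $\omega+\chi$. Thus

$$T_2(\omega+\chi,q^2)=\langle\bar b_vP_R\,R(\chi)\,P_Lb_v\rangle,\qquad R(\chi)=\not{n}\,\big(G^{-1}-\chi\not{n}\big)^{-1}\not{n}. \tag{2.9}$$

Split $G=G_o+G_e$ into terms with odd and even numbers of Dirac matrices. Since $\not{n}\not{n}=0$,

$$\not{n}\,G\not{n}=N\not{n},\qquad N=\{\not{n},G_o\}+[\not{n},G_e]=\frac1{\omega_0-\omega}+O(iD). \tag{2.10}$$

The leading term of $N$ is the nonzero number $2n\cdot(m_bv-q)/\Delta$. So $N$ is invertible as a power series, and

$$N^{-1}=\omega_0-\omega+Y,\qquad Y=O(iD),$$

where $Y$ does not depend on $\chi$.

The resolvent identity $(G^{-1}-\chi\not{n})^{-1}=G+\chi G\not{n}\,(G^{-1}-\chi\not{n})^{-1}$, together with (2.10), gives $R=N\not{n}+\chi NR$. Its solution is

$$R(\chi)=(N^{-1}-\chi)^{-1}\not{n}=\sum_{k\ge0}\frac{(-Y)^k\not{n}}{(\omega_0-\omega-\chi)^{k+1}} . \tag{2.11}$$

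Only finitely many terms contribute at a given order in $iD$. Equations (2.9) and (2.11) are therefore the partial fraction expansion of $T_2$ in its argument $\omega+\chi$. Taking the imaginary part with $\omega_0\to\omega_0+i0$, we obtain

$$2W_2=\sum_{k\ge0}\frac{(-1)^k}{k!}\,c_k\,\delta^{(k)}(\omega-\omega_0),\qquad c_k=2\langle\bar b_vP_RY^k\not{n}P_Lb_v\rangle . \tag{2.12}$$

Only $k=0$ survives the integration in (2.5). The axial current has no spin-averaged matrix element, and the vector current counts $b$ quarks. Hence

$$I=c_0=\langle\bar b\not{n}\,b\rangle=n\cdot v=1 \tag{2.13}$$

to all orders in $1/m_b$. This proves the statement made below (1.1).

No equation of motion has been used. The result therefore does not depend on which mass is taken out of the field $b$, and it holds equally for the dressed mass of [1]. The cut may also be smoothed. By (2.12), an extra factor $1+O((\omega-\omega_0)^k)$ in the weight brings in only operators with at least $k$ derivatives.

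As a check, (2.13) requires the power corrections to $T_2$ to fall faster than $1/\omega$. In Eqs. (3.24) and (3.34) of Manohar and Wise [13], the terms of order $1/\omega$ occur only in the combinations $1/\Delta+2m_b\omega/\Delta^2$ and $\omega/\Delta^2+2m_b(\omega^2-q^2)/\Delta^3$. Both are $O(\omega^{-2})$.

### C. Radiative Corrections

The structure functions at orders $\alpha_s$ and $\beta_0\alpha_s^2$ are known [17], but $I$ is more easily obtained directly. In this subsection we set $m_b=1$ and $p=v$, and define

$$\rho=m_j^2,\qquad \sigma=1+\rho-q^2,\qquad a_s=\frac{C_F\alpha_s}{2\pi}.$$

We give the gluon a mass $\lambda$. For a free quark we write

$$2W_2\,|d\omega|=\big[(1+a_sg_V)\,\delta(s-\rho)+a_s\,g(s)\big]\,ds . \tag{2.14}$$

**Real emission.** Let $p'$ and $k$ be the momenta of the final quark and gluon. Put $z=n\cdot k$, $x=1-z$, $d_1=s-\rho$ and $d_2=2p\cdot k-\lambda^2$. The amplitude of $n\cdot J$ is proportional to

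$$\bar u(p')\Big[\frac{(2p'^\alpha+\gamma^\alpha\not{k})\not{n}}{d_1}-\frac{\not{n}\,(2p^\alpha-\not{k}\gamma^\alpha)}{d_2}\Big]P_Lu(p).$$

We square it without conjugating $n$, and use $2p\cdot p'=\sigma+d_1-d_2-\lambda^2$. The $\gamma_5$ trace vanishes after the angular integration. The Born trace equals 4, while the two squares and the interference equal 8 times

$$\frac z{d_1}-\frac{2\rho+\lambda^2}{d_1^2},\qquad \frac{xz}{d_2}-\frac{x^2(2+\lambda^2)}{d_2^2},\qquad \frac{(1+x^2)\sigma+2x\lambda^2}{d_1d_2}-\frac z{d_1}-\frac{xz}{d_2}.$$

Adding them gives $g=8\pi\int d\Phi_2\,F$, where $d\Phi_2$ is the two-body phase space and

$$F=\frac{(1+x^2)\sigma}{d_1d_2}-\frac{2\rho}{d_1^2}-\frac{2x^2}{d_2^2}-\lambda^2\Big(\frac x{d_2}-\frac1{d_1}\Big)^2 . \tag{2.15}$$

For spacelike $q$ the vector $n$ is real. In light-cone variables,

$$8\pi\,ds\,d\Phi_2=\frac{dz\,d^2k_\perp}{\pi zx},\qquad zx\,d_1=k_\perp^2+\mu_0,\qquad z\,d_2=(k_\perp+zQ_\perp)^2+\mu_1, \tag{2.16}$$

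where $Q_\perp^2=-q^2$ and

$$\mu_\xi=z^2[\xi+(1-\xi)\rho-\xi(1-\xi)q^2]+x\lambda^2 .$$

For $0<q^2<1$ the vector $Q_\perp$ is imaginary, but ${\rm Re}\,d_2$ stays positive. The angular integral at fixed $s$ is thus an analytic function of the invariants, and (2.16) also represents it for the decay. The same formula defines $g(s)$ beyond the end of the decay region.

Integrating over all $k_\perp$ with one Feynman parameter gives

$$\int ds\,g=\int_0^1z\,dz\Big\{\int_0^1d\xi\,\frac{(1+x^2)\sigma+2x\lambda^2}{\mu_\xi}-\frac{x(2+\lambda^2)}{\mu_1}-\frac{x(2\rho+\lambda^2)}{\mu_0}\Big\}. \tag{2.17}$$

**Virtual correction.** Give the gluon and the two quarks the Feynman parameters $x$, $z\xi$ and $z(1-\xi)$, and let $h=\xi p+(1-\xi)p'$. The part of the vertex numerator without loop momentum is

$$(2p'^\alpha-z\gamma^\alpha\not{h})\not{n}\,(2p_\alpha-z\not{h}\gamma_\alpha).$$

Its trace with the Born amplitude is $8[x\sigma-z^2\xi(1-\xi)q^2]$. The wave function factors follow from the flavor-diagonal vector vertices at $q=0$, and they cancel the ultraviolet divergence. The result is

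$$\begin{aligned}g_V=\int_0^1z\,dz\Big\{&-2\int_0^1d\xi\Big[\ln\mu_\xi+\frac{x\sigma-z^2\xi(1-\xi)q^2}{\mu_\xi}\Big]\\&+\ln(\mu_0\mu_1)+(2x-z^2)\Big(\frac1{\mu_1}+\frac\rho{\mu_0}\Big)\Big\}.\end{aligned} \tag{2.18}$$

In the sum of (2.17) and (2.18), the terms outside the $\xi$ integral add up to $\ln(\mu_0\mu_1)-2$. The terms inside it are

$$-2\ln\mu_\xi+\frac{z^2[\sigma+2\xi(1-\xi)q^2]+2x\lambda^2}{\mu_\xi}=2-\frac{\partial}{\partial\xi}\big[(2\xi-1)\ln\mu_\xi\big],$$

which integrates to $2-\ln(\mu_0\mu_1)$. Therefore $g_V+\int ds\,g=0$ for all $\rho$, $\lambda$ and $q^2<1$. Such cancellations are known in deep inelastic scattering [18].

**The correction to $S$.** It follows that

$$I=1-a_s\,t(\lambda^2),\qquad t(\lambda^2)=\int_{s_0}^\infty ds\,g(s). \tag{2.19}$$

The whole one-loop correction is the hard radiation removed by the cut. The $\beta_0\alpha_s^2$ term follows from the $\lambda$ dependence by the formula of [19]. With $\alpha_s=\alpha_s^{\overline{\rm MS}}(m_b)$ and pole masses,

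$$\delta_j^{\rm pert}=a_s\Big[t_1+\frac{\beta_0\alpha_s}{4\pi}\,t_2\Big],\qquad t_1=t(0),\qquad t_2=\int_0^\infty d\lambda^2\Big(\ln\lambda^2-\frac53\Big)\frac{dt}{d\lambda^2}. \tag{2.20}$$

Put $k_\perp^2+x\lambda^2=z^2y$. The condition $s>s_0$ becomes $z>z_0=(s_0-\rho)/(s_0+y)$. Averaging over the azimuth at $\lambda=0$, we find

$$t_1=\int_0^\infty dy\int_{z_0}^1dz\,\Big[\frac{2x}{z}A+zB\Big], \tag{2.21}$$

with

$$B=\frac{\sigma}{(y+\rho)\,r},\qquad A=B-\frac{\rho}{(y+\rho)^2}-\frac{y+1-q^2}{r^3},\qquad r^2=(y+1-q^2)^2+4q^2y .$$

At $q^2=0$ one has $d_2=xd_1+z(1-\rho)$. Integrating (2.15) first over $0<z<1-\rho/s$ and then over $s$ gives the closed form

$$\begin{aligned}t_1={}&2\,\frac{1+\rho}{1-\rho}\Big[\frac{\pi^2}6+{\rm Li}_2(1-s_0)-{\rm Li}_2\Big(\frac\rho{s_0}\Big)+\frac12\ln^2s_0+\ln s_0\ln\Big(1-\frac\rho{s_0}\Big)\Big]\\&+(1-\rho)(5+\rho)\frac{\ln s_0+1-s_0}{2(1-s_0)^2}+(1+\rho)\Big[\frac{\ln s_0}{1-s_0}-\frac{\rho}{2s_0}\Big]+4\ln\Big(1-\frac\rho{s_0}\Big).\end{aligned} \tag{2.22}$$

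Also at $q^2=0$, and at fixed $y$ and $z$, the gluon mass enters only through the last term of (2.15) and the limit $\lambda^2<z^2y/x$. The $\lambda$ integral in (2.20) is then elementary:

$$t_2=\int_0^\infty dy\int_{z_0}^1dz\,\Big\{\Big[\frac{2x}{z}A+zB\Big]\Big(\frac53-\ln\frac{z^2y}{x}\Big)+zA\Big\}. \tag{2.23}$$

These results have an independent check. At $q^2=\rho=0$ the unweighted rate is proportional to $\int\omega^3W_2\,d\omega$, with $\omega=(1-s)/2$. Its correction is thus the average of $\delta^{\rm pert}$ over $0<s_0<1$ with weight $3(1-s_0)^2$. From (2.22) and (2.23) the averages are

$$\bar t_1=\frac{2\pi^2}3-\frac52,\qquad \bar t_2=\frac{23\pi^2}{18}+6\zeta(3)-\frac83 . \tag{2.24}$$

These are the known one-loop and $\beta_0\alpha_s^2$ coefficients of the top quark width for $m_W=0$ [20].

**The kinetic term.** Lorentz invariance fixes the coefficient of $\mu_\pi^2$ at every order in $\alpha_s$. One averages the free quark result over $\vec p$ with $\langle p^ip^k\rangle=\mu_\pi^2\delta^{ik}/3$ [21].

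For a moving quark, $n_\alpha n_\beta W^{\alpha\beta}$ is $(n\cdot p)^2/p^0$ times a function of $s=(p-q)^2$. Along $q+\chi n$ one has $ds=-2n\cdot p\,d\chi$. So $I(s_0)$ is replaced by the average of $(n\cdot p/p^0)\,I((p-q)^2)$, with $q$ taken at the cut. Expanding to second order and using $\vec n\cdot\vec q=\omega_c$, we get

$$\delta_j^\pi=a_s\,\mu_\pi^2\Big[-\frac53\,\omega_c\frac{\partial t_1}{\partial s_0}+\frac23(\omega_c^2-q^2)\frac{\partial^2t_1}{\partial s_0^2}\Big]. \tag{2.25}$$

### D. Nonspectator Effects

Four-quark operators arise at order $\alpha_s^0$ in two ways. Those generated by the gluon equation of motion, such as the Darwin term, are contained in (2.7) and cancel by (2.13).

The others describe weak annihilation in $b\to u$ decays, and are enhanced by $16\pi^2$ in the total width. Their coefficients are proportional to $\delta^4(q-m_bv)$ and its derivatives [22]. They are therefore confined to $q^2=m_b^2$, outside the region (2.6).

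Annihilation can reach small $q^2$ only by emitting a hard gluon. That contribution carries an explicit factor $\alpha_s$ and involves the color-octet four-quark operators. We do not calculate it.

## III. NUMERICAL ANALYSIS

### A. Basic Formulae

For illustration we take $m_b=4.8$ GeV, $m_c=1.2$ GeV, $\alpha_s=0.22$, $\beta_0=9$ and $\mu_\pi^2=0.45$ GeV$^2$. We average $S$ over the region

$$0<q^2<1~{\rm GeV}^2,\qquad \omega>\omega_c=1.2~{\rm GeV}+\frac{q^2}{9.6~{\rm GeV}} . \tag{3.1}$$

Then $s_0=m_b^2/2$ and $s_0-m_c^2\simeq10$ GeV$^2$. For a $B$ meson the cut keeps hadronic masses up to about 3.9 GeV.

For $b\to u$, Eqs. (2.21)–(2.23) give, at $q^2=0$,

$$\begin{aligned}t_1&=\frac{\pi^2}2+5-12\ln2=1.617,\qquad m_b^2\frac{\partial t_1}{\partial q^2}=85-126\ln2=-2.34,\\ t_2&=\frac{13\pi^2}{12}+\frac{95}6-26\ln2-12\ln^22=2.74 .\end{aligned} \tag{3.2}$$

For $b\to c$ they give

$$t_1=1.603,\qquad m_b^2\frac{\partial t_1}{\partial q^2}=-2.46,\qquad t_2=2.92 . \tag{3.3}$$

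The last two numbers were evaluated by hand, doing the $z$ integral analytically and using the trapezoidal rule in $\ln y$ with step $\ln4$. The same rule reproduces the value of $t_1$ given by (2.22).

We add the one-loop term at $q^2=0$, its change over the window (3.1), the $\beta_0\alpha_s^2$ term and the kinetic term. The last two are taken at $q^2=0$. This gives

$$\begin{aligned}\delta_u&=(7.55-0.24+2.01+0.10)\%\simeq9.4\%,\\ \delta_c&=(7.48-0.25+2.15+0.10)\%\simeq9.5\% .\end{aligned} \tag{3.4}$$

### B. $|V_{ub}|$, $|V_{cb}|$ and $|V_{ub}|/|V_{cb}|$ from the Weighted Width

Let ${\cal B}_j^w$ be the sum of the weights (2.4) over the $H_b\to X_je\bar\nu$ events in (3.1), divided by the number of hadrons $H_b$ and by the width 1 GeV$^2$ of the window. The average of $S$ is then ${\cal B}^w_j/\tau(H_b)$. Including the electroweak factor 1.014 in the rate [23], Eq. (1.1) becomes

$$|V_{jb}|=0.328\left(\frac{{\cal B}_j^w}{{\rm GeV}^{-5}}\right)^{1/2}\left(\frac{1.52~{\rm ps}}{\tau(H_b)}\right)^{1/2},\qquad j=u,c, \tag{3.5a}$$

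$$\frac{|V_{ub}|}{|V_{cb}|}=1.000\left(\frac{{\cal B}_u^w}{{\cal B}_c^w}\right)^{1/2}. \tag{3.5b}$$

These take the place of the extraction formulae of [1]. Their theoretical uncertainties are as follows.

(1) *Truncation of the $1/m_b$ series.* There is no such error at tree level. At order $\alpha_s$, the kinetic term changes $|V_{jb}|$ by about 0.06%. The other power corrections of order $\alpha_s$ are not included. The chromomagnetic one can be obtained from the structure functions of [24].

(2) *Quark masses and matrix elements.* Table 1 compares the sensitivities of $S$ and of the total width. A shift of $m_b$ by as much as 200 MeV moves (3.5a) by about 0.1%. No fit to spectral moments is needed.

**Table 1.** The derivative $\partial\ln|V_{cb}|/\partial P$ at fixed data, with $P$ in GeV units. The first row uses the tree-level width, Eq. (A.15) of [5]. The second row uses (2.22) and (2.25) at fixed $\omega_c$.

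| $P$ | $m_b$ | $m_c$ | $\mu_\pi^2$ | $\mu_G^2$ | $\rho_D^3$ | dimension $\ge7$ |
|---|---|---|---|---|---|---|
| Total width | $-0.61$ | $0.37$ | $0.011$ | $0.042$ | $0.083$ | nonzero |
| $S$ | $-0.005$ | $-0.001$ | $0.001$ | $0+O(\alpha_s)$ | $0+O(\alpha_s)$ | $0+O(\alpha_s)$ |

(3) *Higher orders in $\alpha_s$.* We expect this to be the largest error. Taking half of the $\beta_0\alpha_s^2$ term as an estimate gives 0.6% for $|V_{jb}|$. In the ratio (3.5b), the calculated corrections cancel to better than 0.1%. We have not shown that this cancellation persists at higher orders.

(4) *Duality and QED.* Quark–hadron duality is used at the cut, that is, at a hadronic mass near 3.9 GeV. Long-distance photon radiation modifies (2.3) and must be corrected for in the measurement.

### C. Lifetime Ratios

For a common cut, the leading-power part of $\delta_c$ is the same for all bottom hadrons, to every order in $\alpha_s$. For any two of $B^-$, $B^0$, $B_s$ and $\Lambda_b$ we therefore have

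$$\frac{\tau(H_b)}{\tau(H_b')}=\frac{{\cal B}_c^w(H_b)}{{\cal B}_c^w(H_b')}\Big[1+O\Big(\alpha_s\frac{\Lambda_{\rm QCD}^2}{m_b^2}\Big)\Big]. \tag{3.6}$$

The corresponding relation for ordinary semileptonic branching ratios is corrected at order $\alpha_s^0/m_b^2$. Equation (3.6) does not predict the lifetimes. Given the measured lifetimes, it tests the expansion without hadronic input, or fixes the normalization of $B_s$ and $\Lambda_b$ samples.

### D. More Numerical Results

Table 2 shows the dependence on the cut. The near equality of the one-loop corrections for $b\to u$ and $b\to c$ is not special to the choice (3.1). The extracted $|V_{jb}|$ must be independent of both $\omega_c$ and $q^2$, so the errors (3) and (4) can be tested with the same data.

**Table 2.** The coefficient $t_1$ at $q^2=0$, from (2.22).

| $s_0/m_b^2$ | 0.4 | 0.5 | 0.6 | $\to1$ |
|---|---|---|---|---|
| $\omega_c$ (GeV) | 1.44 | 1.20 | 0.96 | $\to0$ |
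| $b\to u$ ($\rho=0$) | 1.861 | 1.617 | 1.441 | 1.040 |
| $b\to c$ ($\rho=1/16$) | 1.843 | 1.603 | 1.431 | 1.044 |

## IV. CONCLUSIONS AND REMARKS

We have shown that a weighted semileptonic width determines $|V_{ub}|$ and $|V_{cb}|$ with no quark mass and no hadronic parameter at tree level. For the observables now in use, the tree-level power corrections are known through $1/m_b^5$ and their matrix elements must be fitted. For $S$ they are known to all orders, and they vanish. We have also calculated the corrections of order $\alpha_s$, $\beta_0\alpha_s^2$ and $\alpha_s\mu_\pi^2/m_b^2$.

The improvement lies in the extraction formula. We give no new values of $|V_{ub}|$ or $|V_{cb}|$, because $S$ has not been measured. Its perturbative series is also given here to a lower order than is known for the total width. For $b\to u$, this gap can be closed by integrating the three-loop $W_2$ of [3]. Charm counting and the nonleptonic widths, which are also treated in [1], are outside the scope of the method.

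The measurement needs $q^2$, $\omega$ and $E$ for each event at small $q^2$, and hence a tagged sample. The weight changes sign, which costs statistics. At $q^2=0$, fixed $\omega$ and $E_{\rm cut}=0$, Eq. (2.3) gives $\langle w^2\rangle/\langle w\rangle^2=25/7$, and a lepton-energy cut raises this number considerably. For $b\to u$, the region (3.1) also contains the charm background. The natural first application is therefore $|V_{cb}|$, where (3.5a) would provide an inclusive value independent of the moment fits.
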